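\documentclass[10pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\bar{\mathcal{F}}}
\newcommand{\hZ}{\hat{Z}}

\begin{document}
\title{A Short Proof of the Fast Diffusion Limit for Reaction-Diffusion
Systems with Boundary Noise}
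\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohammed and Bl\"omker showed that a reaction-diffusion system with fast
diffusion and large mass-conserving boundary noise is approximated by an
ordinary differential equation containing noise-induced reaction terms. We
give a short proof of their theorem. Restarting the equation slightly in the
past turns the averaging error, up to a negligible remainder, into a mixture
of discrete martingales. One application of Burkholder's inequality then
treats all degrees and all numbers of species at once. The argument asks less
of the noise and improves the error bound.
\end{abstract}

\section{Introduction}

A chemical reactor exchanges matter with its surroundings through its walls,
and this exchange may fluctuate. When mixing is fast, one hopes to describe
the reactor by its mean concentrations alone. A model for $n$ species in a
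bounded domain $G\subset\R^d$ is
\begin{equation}\label{spde}
\begin{aligned}
\partial_t u_i&=\eps^{-2}d_i\Delta u_i+\cF_i(u_1,\dots,u_n)&&\text{in }G,\\
\eps^{-2}d_i\,\partial_\nu u_i&=\sigma_\eps\,\partial_tW_i&&\text{on }\partial G,
\end{aligned}
\end{equation}
with polynomials $\cF_i$ of degree at most $m$ and independent Wiener
processes $W_i$.

For the solution theory of equations with boundary noise we refer to Da Prato
and Zabczyk \cite{DZ} and to Schnaubelt and Veraar \cite{SV}. The limit of
fast diffusion was studied by Cerrai and Freidlin \cite{CF}. Mohammed and
Bl\"omker \cite{MB} obtained error estimates in the following two regimes (see
also the companion paper \cite{MB2}).

\textit{First case}: The noise has mean zero over $\partial G$, and
$\sigma_\eps=\eps^{-1}$. After an initial layer, $u$ is close to $b+Z$. Here
$Z$ is a fast Ornstein-Uhlenbeck process (OU-process), and $b(t)\in\R^n$ solves
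\begin{equation}\label{ode}
\partial_tb=\cF(b)+\cG(b)
\end{equation}
with a noise-induced polynomial $\cG$ of degree at most $m-2$.

\textit{Second case}: The mean of the noise is arbitrary, and $\sigma_\eps=1$.
Now $u$ is close to the solution of
\begin{equation}\label{sde}
db=\cF(b)\,dt+dB,
\end{equation}
where the Brownian motion $B$ records the net inflow through the boundary.

The difficulty lies in the first case. In \cite{MB} the nonlinearity is
expanded in powers of $Z$, and each power in Fourier modes. Every product of
modes is averaged by It\^o's formula and an induction on the number of
factors. The errors are then summed, which requires a separate hypothesis on
multiple series. Earlier, Bl\"omker, Hairer and Pavliotis \cite{BHP} averaged
products of up to three modes by computing all their Gaussian moments. For
general slow-fast SPDEs, sharp rates are obtained from regularity estimates
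for a Poisson equation in infinite dimensions \cite{Br,RXY}.

Our proof needs none of these tools. Let $a$ be the spatial mean of $u$, and
take a time $h$ slightly longer than the relaxation time $\eps^2$. The mild
formulation, started at time $t-h$, gives
\[
u(t)\approx a(t-h)+Y(t),
\]
where $Y(t)$ is independent of everything up to time $t-h$. Thus the deviation
$\xi(t)$ of the reaction rate from its average has conditional mean zero at
time $t-h$. Along each progression $s+h,s+2h,\dots$ its values are martingale
differences. Its time integral is therefore of order
$h\cdot h^{-1/2}=\sqrt h$, which is essentially $\eps$.

The ingredients are classical. Freezing the slow variable for a short time is
due to Khasminskii \cite{Kh}; see \cite{Ce} for SPDEs. Splitting a sum with
finite range of dependence along progressions is found in Hoeffding
\cite{Ho}. Conditioning on the past and applying Burkholder's inequality is
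also the mechanism of stochastic sewing \cite{Le}, which Hairer and Li
\cite{HL} applied to averaging; the shifted version of Gerencs\'er \cite{Ge}
is closest to Lemma \ref{mart} below. From \cite{MB} we keep the splitting of
$u$, the cut-off, the semigroup bound for the high modes and the concluding
Gronwall arguments. Our contribution is the averaging step in Section
\ref{sec:av}. No result of \cite{MB} is used.

Sections \ref{sec:def} and \ref{sec:noise} fix the setting, and Section
\ref{sec:main} states the theorems and compares them with those of \cite{MB}.
Section \ref{sec:high} contains two linear estimates, and Section
\ref{sec:av} the averaging argument. The first case is completed and
illustrated in Section \ref{sec:I}, and the second is treated in Section
\ref{sec:II}.

\section{Definitions and Assumptions}\label{sec:def}

Let $G$ be a bounded connected Lipschitz domain, and let $\|\cdot\|_p$ be the
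norm of $\cL^p_n=L^p(G;\R^n)$. We identify $\R^n$ with the constant functions
and put
\[
P_cv=\frac1{|G|}\int_Gv\,dx,\qquad P_sv=v-P_cv .
\]
Let $(g_k)_{k\ge0}$ be an orthonormal basis of Neumann eigenfunctions of
$-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. For $d_i>0$ let
$\cA=\mathrm{diag}(d_1\Delta,\dots,d_n\Delta)$ with homogeneous Neumann
conditions, and write $S(t)=e^{\eps^{-2}t\cA}$. We use the standard heat
semigroup estimate
\begin{equation}\label{semi}
\|e^{t\cA}P_sv\|_p\le C(1+t^{-\alpha})e^{-\omega t}\|v\|_{p_0},
\qquad \alpha=\frac d2\Big(\frac1{p_0}-\frac1p\Big),
\end{equation}
for $2\le p_0\le p<\infty$, where $\omega=\lambda_1\min_id_i$. It combines
ultracontractivity \cite[Section 2.4]{Da} with the spectral gap.

Throughout, $m\ge1$, an exponent $q\ge2m$ and a time $T_0>0$ are fixed.
Constants $C$ never depend on $\eps\in(0,1)$. For a random variable $X$ we
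write $X=\cO(f_\eps)$ if $\E|X|^r\le C_rf_\eps^r$ for all $r\ge1$. By
Chebyshev's inequality this implies
\begin{equation}\label{cheb}
\PP\big(|X|>\eps^{-\delta}f_\eps\big)\le C_{\delta,r}\,\eps^r
\qquad\text{for all }\delta,r>0 .
\end{equation}

\begin{assumption}\label{poly}
The map $\cF:\R^n\to\R^n$ is a polynomial of degree at most $m$.
\end{assumption}

Writing $\cF^c(v)=P_c\cF(v)$, we get from H\"older's inequality
\begin{align}
|\cF^c(v)|+\|\cF(v)\|_{q/m}&\le C(1+\|v\|_q)^m,\label{growth}\\
|\cF^c(v)-\cF^c(w)|&\le C(1+\|v\|_q+\|w\|_q)^{m-1}\|v-w\|_2 .\label{lip}
\end{align}

\begin{definition}
An exponent $p\in[2,\infty)$ is admissible if
$\frac d2\big(\frac mq-\frac1p\big)<1$.
\end{definition}

Every $p\in[2,q/m]$ is admissible. As $G$ is bounded, error bounds for $0<p<2$
follow from those for $p=2$.

\section{Random boundary conditions}\label{sec:noise}

Let $W_1,\dots,W_n$ be independent, possibly cylindrical, Wiener processes on
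$L^2(\partial G)$ with bounded covariance operators $Q_i$. We work with a
filtration $(\Sigma_t)$ that satisfies the usual conditions and for which
$(W_1,\dots,W_n)$ is a Wiener process. With
$\tilde W_{i,k}=\langle W_i,g_k\rangle_{L^2(\partial G)}$, define
\begin{equation}\label{defZ}
B_i(t)=\tilde W_{i,0}(t)g_0,\qquad
Z_i(t)=\frac1\eps\sum_{k\ge1}g_k\int_0^te^{-\eps^{-2}d_i\lambda_k(t-s)}\,
d\tilde W_{i,k}(s).
\end{equation}
Denote by $\hZ$ the process $Z$ for $\eps=1$. Two properties can be read off
from (\ref{defZ}).
\begin{itemize}
\item \textit{Scaling}: the process $Z(\eps^2\,\cdot)$ has the law of $\hZ$.
\item \textit{Restarting}: for $s\ge0$, the process $t\mapsto Z(s+t)-S(t)Z(s)$
has the law of $Z$ and is independent of $\Sigma_s$.
\end{itemize}
The only regularity we ask of the noise is qualitative.

\begin{assumption}\label{noise}
The process $\hZ$ has a version with continuous paths in $\cL^q_n$.
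\end{assumption}

We check that it follows from Assumptions 2 and 4 of \cite{MB}. As in the
proofs there, convergence of the double series means absolute convergence.

\begin{lemma}\label{suff}
Put $Q^i_{j,k}=\langle Q_ig_j,g_k\rangle_{L^2(\partial G)}$. Suppose that for
some $\gamma_1\ge0$ and $\gamma\in(0,\frac12)$ we have
$\|g_k\|_\infty\le C\lambda_k^{\gamma_1}$ for $k\ge1$, and
\begin{equation}\label{series}
\sum_{j,k\ge1}(\lambda_j+\lambda_k)^{2\gamma+2\gamma_1-1}|Q^i_{j,k}|<\infty
\qquad(i=1,\dots,n).
\end{equation}
Then Assumption \ref{noise} holds for every $q<\infty$.
\end{lemma}

\begin{proof}
Fix $i$ and put $\mu_k=d_i\lambda_k$. Let $z_k$ be the increment of the $k$-th
Fourier coefficient of $\hZ_i$ over $[t,t+\theta]$. By It\^o's isometry and
$1-e^{-x}\le x^{2\gamma}$,
\begin{align*}
|\E z_jz_k|&\le|Q^i_{j,k}|\,
\frac{1-e^{-(\mu_j+\mu_k)\theta}+(1-e^{-\mu_j\theta})(1-e^{-\mu_k\theta})}
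{\mu_j+\mu_k}\\
&\le2|Q^i_{j,k}|(\mu_j+\mu_k)^{2\gamma-1}\theta^{2\gamma}.
\end{align*}
Multiplying by $|g_j(x)g_k(x)|$ and summing, we see that the centred Gaussian
variable $\hZ_i(t+\theta,x)-\hZ_i(t,x)$ has variance at most
$C\theta^{2\gamma}$. Hence
$\E\|\hZ(t+\theta)-\hZ(t)\|_r^r\le C_r\theta^{\gamma r}$, and Kolmogorov's
criterion gives continuity in $\cL^r_n$ for all $r>1/\gamma$.
\end{proof}

\section{Limiting equation and main theorems}\label{sec:main}

\begin{definition}
A mild solution of (\ref{spde}) in $\cL^q_n$ is an adapted process $u$ which is
continuous in $\cL^q_n$ and satisfies
\begin{equation}\label{mild}
u(t)=S(t)u(0)+\int_0^tS(t-s)\cF(u(s))\,ds+\sigma_\eps B(t)+\eps\sigma_\eps Z(t),
\end{equation}
either for all times or until a positive stopping time at which $\|u\|_q$
becomes unbounded. Given $\kappa>0$, we stop it at
\[
\tau^*=T_0\wedge\inf\{t>0:\|u(t)\|_q>\eps^{-\kappa}\}.
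\]
\end{definition}

Equation (\ref{mild}) is exactly the mild formulation of \cite{MB}. We wrote
the boundary condition in (\ref{spde}) in terms of the flux so that it
corresponds to this formula.

\begin{remark}
If $q>d(m-1)/2$, then Assumption \ref{noise} is necessary for a mild solution
to exist. Indeed, by (\ref{semi}) and (\ref{mild}), $Z$ is then continuous in
$\cL^q_n$ on some interval $[0,t_0]$ with positive probability. A measurable
linear subspace has Gaussian measure $0$ or $1$ \cite[Section 2.5]{Bo}, so this
probability is $1$. Restarting extends the continuity to all times.
\end{remark}

Put $a=P_cu$ and $\psi=P_su$. Projecting (\ref{mild}) gives
\begin{align}
a(t)&=a(0)+\int_0^t\cF^c(u)\,ds+\sigma_\eps B(t),\label{eqa}\\
\psi(t)&=\cQ(t)+\int_0^tS(t-s)P_s\cF(u(s))\,ds,\label{eqpsi}
\end{align}
where
\[
\cQ(t)=S(t)\psi(0)+\eps\sigma_\eps Z(t).
\]

\subsection{First case: $\sigma_\eps=\eps^{-1}$ and $B=0$}

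Let $V_i(x)=\lim_{t\to\infty}\E\hZ_i(t,x)^2$ be the stationary variance of the
$i$-th species. In multi-index notation, the additional reaction term in
(\ref{ode}) is
\begin{equation}\label{defG}
\cG=\sum_{1\le|\ell|\le m/2}\frac{P_c(V^\ell)}{2^{|\ell|}\,\ell!}\,D^{2\ell}\cF .
\end{equation}
Lemma \ref{drift} shows that it is well defined. We abbreviate $\bF=\cF+\cG$.

\begin{assumption}\label{amp}
The solution $b$ of (\ref{ode}) with $b(0)=a(0)$ satisfies $|b|\le C_0$ on
$[0,T_1]$, for a constant $C_0$ and a stopping time $T_1\le T_0$.
\end{assumption}

\begin{theorem}[Approximation I]\label{thm1}
In the first case, let Assumptions \ref{poly}, \ref{noise} and \ref{amp} hold,
and let $u$ be a mild solution in $\cL^q_n$. Let $p$ be admissible and
$\kappa\in(0,\frac1{2m+1})$. Then for all $\kappa_0,r>0$ there is a constant
$C$ with
\begin{equation}\label{main}
\PP\Big(\sup_{t\in[0,T_1\wedge\tau^*]}\|u(t)-b(t)-\cQ(t)\|_p
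>\eps^{1-\kappa_0}\Big)\le C\eps^r .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
If moreover $q>d(m-1)/2$ and $\|\psi(0)\|_q=\cO(1)$, then
$\PP(\tau^*<T_1)\le C\eps^r$, and (\ref{main}) holds for all $p\le q$ with the
supremum taken over $[0,T_1]$.
\end{corollary}

The choice $\kappa_0=(2m+1)\kappa$ and $r=p$ gives Theorem 17 and Corollary 18
of \cite{MB}. The multiple series in Assumption 6 there play no role, and our
loss $\kappa_0$ is independent of the cut-off. Two details of the comparison
need comment.

\begin{remark}
In \cite{MB} the time $\tau^*$ is defined with $q=2m$, but it is used in the
proofs as a bound in $\cL^{mp}_n$. We cover both versions. For $q=mp$ the
exponent $p$ is admissible, and for $q=2m$ every $p\ge2$ is admissible if
$d\le4$. In any dimension, for initial data of order one in all the norms
$\|\cdot\|_p$, Lemma \ref{suff} lets us apply Corollary \ref{cor1} with
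arbitrarily large $q$. This gives the estimate for every $p$ on the whole of
$[0,T_1]$, and hence up to any cut-off.
\end{remark}

\begin{remark}
The coefficients of the second derivatives in (\ref{defG}) agree with those of
\cite[Lemma 32]{MB}, so the two formulas for $\cG$ coincide if $m\le3$. For
higher derivatives the formula printed there needs a correction: it counts
each Gaussian pairing several times, and it applies $P_c$ to each species
separately instead of to the product.
\end{remark}

\subsection{Second case: $\sigma_\eps=1$}

\begin{theorem}[Approximation II]\label{thm2}
In the second case, let Assumptions \ref{poly} and \ref{noise} hold, let
$p\le q$ be admissible, and let $\kappa\in(0,\frac1{m+2})$. Let $u$ be a mild
solution in $\cL^q_n$ with $a(0)=\cO(1)$ and $\|\psi(0)\|_p=\cO(\eps)$. Let $b$
solve (\ref{sde}) with $b(0)=a(0)$ up to a stopping time $T_1\le T_0$. There is
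$c_0>0$, depending only on $\cF$, $T_0$ and $\kappa$, such that for all $r>0$
\begin{multline}\label{main2}
\PP\Big(\sup_{[0,T_1\wedge\tau^*]}\|u-b\|_p>\eps^{1-(m+2)\kappa}\Big)\\
\le C\eps^r+\PP\Big(\sup_{[0,T_1]}|b|^{m-1}>c_0|\ln\eps|\Big).
\end{multline}
\end{theorem}

\begin{corollary}\label{cor2}
If the hypotheses of Theorem \ref{thm2} hold with $p=q$, then the first
supremum in (\ref{main2}) may be taken over $[0,T_1]$.
\end{corollary}

Assumption 9 of \cite{MB}, with its parameter $\zeta$ large, bounds the last
probability in (\ref{main2}) by $\eps^{\delta\kappa}$. So we also recover
Theorem 20 and Corollary 21 of that paper.

In all proofs we may suppose that $\eps$ is small, as the remaining values are
covered by enlarging $C$.

\section{Bounds for the high modes}\label{sec:high}

Assumptions \ref{poly} and \ref{noise} are in force from now on. First, from
any starting time the high modes follow the linear equation.

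\begin{lemma}\label{high}
If $p$ is admissible and $0\le t_0\le t\le\tau^*$, then
\[
\big\|\psi(t)-S(t-t_0)\psi(t_0)
-\eps\sigma_\eps\big(Z(t)-S(t-t_0)Z(t_0)\big)\big\|_p\le C\eps^{2-m\kappa}.
\]
In particular, $\|\psi-\cQ\|_p\le C\eps^{2-m\kappa}$ on $[0,\tau^*]$.
\end{lemma}

\begin{proof}
By (\ref{eqpsi}) the function inside the norm is
$\int_{t_0}^tS(t-s)P_s\cF(u(s))\,ds$. We may assume $p\ge q/m$ and apply
(\ref{semi}) with $p_0=q/m$, for which $\alpha<1$. Together with
(\ref{growth}) this gives the bound
$C\eps^{-m\kappa}\,\eps^2\int_0^\infty(1+s^{-\alpha})e^{-\omega s}\,ds$.
\end{proof}

\begin{lemma}\label{ou}
We have $\|Z(t)\|_q=\cO(1)$ uniformly in $t\ge0$. Moreover,
$\sup_{[0,T_0]}\|Z\|_q=\cO(\eps^{-\delta})$ for every $\delta>0$.
\end{lemma}

\begin{proof}
By restarting, the variables
$X_j=\sup_{t\in[0,1]}\|\hZ(j+t)-e^{t\cA}\hZ(j)\|_q$ have a common law. They
have all moments, as does the norm of any Gaussian vector in a separable
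Banach space (Fernique's theorem, \cite[Section 2.8]{Bo}). Telescoping and
(\ref{semi}) give
\[
\sup_{[k,k+1]}\|\hZ\|_q\le C\sum_{j=0}^ke^{-\omega(k-j)}X_j=\cO(1)
\qquad\text{uniformly in }k .
\]
By scaling, this proves the first claim, and also
$\E\sup_{[0,T_0]}\|Z\|_q^r\le C_r\eps^{-2}$. Taking $r\ge2/\delta$ gives the
second claim.
\end{proof}

\section{Averaging over the fast OU-process}\label{sec:av}

This section concerns the first case. Put $R=C_0+1$. We begin by identifying
$\bF$ as the mean reaction rate in equilibrium.

\begin{lemma}\label{drift}
Let $\bF_t(c)=\E\,\cF^c(c+\hZ(t))$ for $c\in\R^n$. Then
$|\bF_t(c)-\bF(c)|\le Ce^{-\omega t}$ for all $t\ge0$ and $|c|\le R$.
\end{lemma}

\begin{proof}
By restarting, $\hZ(s+t)$ is the sum of a copy of $\hZ(t)$ and the independent
term $e^{t\cA}\hZ(s)$. Hence (\ref{lip}), (\ref{semi}) and Lemma \ref{ou} give
\[
|\bF_{s+t}(c)-\bF_t(c)|\le Ce^{-\omega t}\qquad\text{for all }s\ge0,
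\]
and it remains to show that $\bF_t\to\bF$. For almost every $x$, the components
of $\hZ(t,x)$ are independent centred Gaussians. By the same decomposition,
their variances $V_i(t,x)$ increase with $t$. Taylor's formula and the moments
of the normal distribution yield
\[
\bF_t=\sum_{|\ell|\le m/2}\frac{P_c(V(t)^\ell)}{2^{|\ell|}\,\ell!}\,D^{2\ell}\cF .
\]
The coefficients are bounded by Lemma \ref{ou}, and they tend to those of
$\bF$ by monotone convergence.
\end{proof}

The next lemma supplies all the cancellation we need.

\begin{lemma}\label{mart}
Let $0<h\le T_0$ and $r\ge2$. Let $(\xi(t))_{t\ge h}$ be a measurable adapted
process in $\R^n$ with $\E|\xi(t)|^r\le K^r$ and
$\E[\xi(t)\,|\,\Sigma_{t-h}]=0$ for every $t\ge h$. Then
\[
\E\sup_{t\in[h,T_0]}\Big|\int_h^t\xi(s)\,ds\Big|^r\le C_rK^r(T_0h)^{r/2}.
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor T_0/h\rfloor$. For fixed $s\in[0,h)$, the sums
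$M_k(s)=\sum_{j=1}^k\xi(s+jh)$ form a martingale for the filtration
$(\Sigma_{s+kh})_{k\ge0}$. By Burkholder's inequality \cite{Bu},
\[
\E\max_{k\le N}|M_k(s)|^r\le C_r\,\E\Big(\sum_{j=1}^N|\xi(s+jh)|^2\Big)^{r/2}
\le C_rK^rN^{r/2}.
\]
On the other hand, for $t\in[h,T_0]$,
\[
\Big|\int_h^t\xi(s)\,ds\Big|=\Big|\int_0^hM_{\lfloor(t-s)/h\rfloor}(s)\,ds\Big|
\le\int_0^h\max_{k\le N}|M_k(s)|\,ds .
\]
Now use Minkowski's inequality and $h\sqrt N\le\sqrt{T_0h}$.
\end{proof}

\begin{lemma}[Averaging]\label{aver}
Let $\kappa\in(0,\frac1{2m+1})$ and
$\tau=\tau^*\wedge\inf\{t\ge0:|a(t)|\ge R\}$. Then
\[
\cR:=\sup_{t\in[0,\tau]}\Big|\int_0^t\big(\cF^c(u)-\bF(a)\big)\,ds\Big|
=\cO(\eps|\ln\eps|).
\]
\end{lemma}

\begin{proof}
Take $h=\eps^2|\ln\eps|^2$. For small $\eps$ we have
$e^{-\omega h/\eps^2}\le\eps^2\le h\le T_0$. For $t\ge h$ put
\[
Y(t)=Z(t)-S(h)Z(t-h).
\]
This variable is $\Sigma_t$-measurable, is independent of $\Sigma_{t-h}$, and
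has the law of $\hZ(h/\eps^2)$. Define
\[
\xi(t)=\cF^c\big(a(t-h)+Y(t)\big)-\bF_{h/\eps^2}\big(a(t-h)\big)
\quad\text{on }\{t-h<\tau\},
\]
and $\xi(t)=0$ otherwise. The event $\{t-h<\tau\}$ belongs to $\Sigma_{t-h}$,
and on it $|a(t-h)|\le R$. Thus $\xi(t)=\cO(1)$ uniformly in $t$, by
(\ref{growth}) and Lemma \ref{ou}, and $\E[\xi(t)\,|\,\Sigma_{t-h}]=0$ by
independence. Lemma \ref{mart} gives
\begin{equation}\label{xi}
\sup_{t\in[h,T_0]}\Big|\int_h^t\xi\,ds\Big|=\cO(\sqrt h).
\end{equation}

We compare $\xi$ with the integrand in $\cR$. Let $h\le t<\tau$. From
(\ref{eqa}) and (\ref{growth}) we get
\[
|a(t)-a(t-h)|\le Ch\eps^{-m\kappa}.
\]
From Lemma \ref{high} with $t_0=t-h$ and from (\ref{semi}) we get
\[
\|\psi(t)-Y(t)\|_2\le Ce^{-\omega h/\eps^2}\eps^{-\kappa}+C\eps^{2-m\kappa}
\le Ch\eps^{-m\kappa}.
\]
Adding these bounds and applying (\ref{lip}) yields
\[
\big|\cF^c(u(t))-\cF^c\big(a(t-h)+Y(t)\big)\big|
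\le Ch\eps^{-m\kappa}\big(\eps^{-\kappa}+\|Y(t)\|_q\big)^{m-1}.
\]
Since $\bF$ is Lipschitz on the ball of radius $R$, Lemma \ref{drift} yields
\[
\big|\bF(a(t))-\bF_{h/\eps^2}\big(a(t-h)\big)\big|\le Ch\eps^{-m\kappa}.
\]
Finally, the interval $[0,h\wedge\tau]$ contributes at most
$Ch\eps^{-m\kappa}$ to $\cR$. Altogether,
\[
\cR\le\sup_{t\in[h,T_0]}\Big|\int_h^t\xi\,ds\Big|
+Ch\eps^{-m\kappa}\Big(1+\int_h^{T_0}
\big(\eps^{-\kappa}+\|Y(t)\|_q\big)^{m-1}dt\Big).
\]
By (\ref{xi}) and Lemma \ref{ou}, the right-hand side is
$\cO(\sqrt h+h\eps^{-(2m-1)\kappa})$. This is $\cO(\sqrt h)$ because
$(2m-1)\kappa<1$.
\end{proof}

\section{Proof of the Approximation Theorem I}\label{sec:I}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\kappa_0\le1$. By Lemma \ref{aver} and (\ref{cheb}), the event
$\Omega^*=\{\cR\le\eps^{1-\kappa_0/2}\}$ has probability at least
$1-C\eps^r$. Let $L$ be a Lipschitz constant of $\bF$ on the ball of radius
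$R$. For $t\le T_1\wedge\tau$, equations (\ref{eqa}) and (\ref{ode}) give
\[
|a(t)-b(t)|\le\cR+L\int_0^t|a-b|\,ds .
\]
By Gronwall's lemma, on $\Omega^*$ we have
\[
\sup_{[0,T_1\wedge\tau]}|a-b|\le e^{LT_0}\eps^{1-\kappa_0/2}<1 .
\]
In particular $|a(T_1\wedge\tau)|<R$, which forces
$T_1\wedge\tau=T_1\wedge\tau^*$. Since $u-b-\cQ=(a-b)+(\psi-\cQ)$, Lemma
\ref{high} shows that on $\Omega^*$, for small $\eps$,
\[
\sup_{[0,T_1\wedge\tau^*]}\|u-b-\cQ\|_p
\le C\eps^{1-\kappa_0/2}+C\eps^{2-m\kappa}\le\eps^{1-\kappa_0}.
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The exponent $p=q$ is now admissible. By (\ref{semi}), Lemma \ref{ou} and
(\ref{cheb}), we have $\sup_{[0,T_0]}\|\cQ\|_q\le\eps^{-\kappa/2}$ with
probability at least $1-C\eps^r$. Combining this with Theorem \ref{thm1}, we
obtain
\[
\sup_{[0,T_1\wedge\tau^*]}\|u\|_q\le C+\eps^{-\kappa/2}<\eps^{-\kappa}
\]
with probability at least $1-C\eps^r$. On this event $\tau^*\ge T_1$, because
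$\tau^*<T_0$ implies $\|u(\tau^*)\|_q\ge\eps^{-\kappa}$.
\end{proof}

\subsection{Application of Approximation Theorem I}

The nonlinear heat equation on the square, the first example of \cite{MB},
shows that Assumption \ref{noise} is strictly weaker than (\ref{series}). Let
$G=(0,1)^2$, $n=d_1=1$ and $\cF(u)=u-u^3$. Put $f_0=1$ and
$f_k(x)=\sqrt2\cos(\pi kx)$. On the side $y=0$ we force by
$W=\sum_{k\ge1}\alpha_k\beta_kf_k$, with independent standard Brownian motions
$\beta_k$ and $0<\sum_k\alpha_k^2<\infty$.

The eigenfunctions are $f_k(x)f_j(y)$. The series (\ref{series}) is infinite,
as it dominates a positive multiple of
$\alpha_k^2\sum_{j,j'\ge1}(2k^2+j^2+j'^2)^{-1}$ for each $k$. To verify
Assumption \ref{noise}, write
\[
\hZ(t)=\sum_{k\ge1}\alpha_k\int_0^t\phi_k(t-s)\,d\beta_k(s),\qquad
\phi_k(s)=f_k(x)\sum_{j\ge0}e^{-\pi^2(k^2+j^2)s}f_j(0)f_j(y).
\]
The Hausdorff-Young inequality gives
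$\|\phi_k(s)\|_q+s\|\partial_s\phi_k(s)\|_q\le Cs^{\frac1{2q}-\frac12}$,
uniformly in $k$. Consequently
\[
\int_0^\theta\|\phi_k(s)\|_q^2\,ds
+\int_0^\infty\|\phi_k(s+\theta)-\phi_k(s)\|_q^2\,ds\le C\theta^{1/q}.
\]
By It\^o's isometry, Gaussianity and Minkowski's inequality,
$\E\|\hZ(t+\theta)-\hZ(t)\|_q^r\le C\theta^{r/(2q)}$ for $r\ge q$. So
Kolmogorov's criterion applies for every $q$.

By Parseval's identity, the limiting equation is
\[
\partial_tb=(1-3P_cV)\,b-b^3,\qquad
P_cV=\sum_{k\ge1}\sum_{j\in\mathbb{Z}}\frac{\alpha_k^2}{2\pi^2(k^2+j^2)}
=\sum_{k\ge1}\frac{\alpha_k^2\coth(\pi k)}{2\pi k}.
\]
Its solutions are bounded. Hence, for any fixed $u(0)\in L^q(G)$ with $q\ge6$,
Corollary \ref{cor1} applies with $T_1=T_0$.

\section{Proof of the Approximation Theorem II}\label{sec:II}

In the second case the high modes are themselves small, so no averaging is
needed.

\medskip
\begin{proof}[Proof of Theorem \ref{thm2}]
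Choose $L>0$ such that
\[
|\cF(c')-\cF(c)|\le L(1+|c|^{m-1})|c'-c|\qquad\text{whenever }|c'-c|\le1,
\]
and put $c_0=\kappa/(LT_0)$. Let $\Omega^{**}$ be the event on which
\[
\sup_{[0,T_0]}\|\cQ\|_p\le\eps^{1-\kappa}\qquad\text{and}\qquad
\sup_{[0,T_1]}|b|^{m-1}\le c_0|\ln\eps| .
\]
Here $\cQ(t)=S(t)\psi(0)+\eps Z(t)$. By (\ref{semi}), Lemma \ref{ou} and
(\ref{cheb}), the probability that $\Omega^{**}$ fails is at most the
right-hand side of (\ref{main2}).

On $\Omega^{**}$, Lemma \ref{high} gives $\|\psi\|_p\le C\eps^{1-\kappa}$ on
$[0,\tau^*]$. By (\ref{lip}) we then have
$|\cF^c(u)-\cF(a)|\le C\eps^{1-m\kappa}$ before $\tau^*$. The noise cancels
when (\ref{sde}) is subtracted from (\ref{eqa}). Thus, for
$t\le T_1\wedge\tau^*$ and as long as $|a-b|\le1$,
\[
|a(t)-b(t)|\le C\eps^{1-m\kappa}+L(1+c_0|\ln\eps|)\int_0^t|a-b|\,ds .
\]
Gronwall's lemma gives $|a-b|\le C\eps^{1-(m+1)\kappa}<1$. By continuity this
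bound persists up to $T_1\wedge\tau^*$. Until that time, for small $\eps$,
\[
\|u-b\|_p\le C\eps^{1-(m+1)\kappa}+C\eps^{1-\kappa}\le\eps^{1-(m+2)\kappa}.
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If $m\ge2$, then $\sup_{[0,T_1]}|b|\le\eps^{-\kappa/2}$ on $\Omega^{**}$. If
$m=1$, then (\ref{sde}) is linear and $\sup_{[0,T_1]}|b|=\cO(1)$, so the same
bound holds after discarding an event of probability at most $C\eps^r$. In
either case the preceding proof gives
$\|u\|_q\le1+C\eps^{-\kappa/2}<\eps^{-\kappa}$ on $[0,T_1\wedge\tau^*]$. Hence
$\tau^*\ge T_1$.
\end{proof}

\end{document}
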